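\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Sp}{\operatorname{Sp}}

\title{A note on Bernoulli moments of hypersurface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle the conjecture of Br\'elivet and Hertling on the signs of the
Bernoulli moments of the spectrum. Its strong form holds for all plane curve
singularities, and even its weak form fails in any larger number of variables.
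Both proofs follow the change of the spectrum when one polynomial is added to
another.
\end{abstract}

\section{Introduction}

Let $f:(\bC^n,0)\to(\bC,0)$ be a germ with an isolated critical point. Its
{\em spectrum} \cite{St} consists of rational numbers
$0<\alpha_1\le\dots\le\alpha_\mu<n$, where $\mu$ is the Milnor number, and is
symmetric about $n/2$. For a real number $\nu$, the {\em Bernoulli moments}
$\Gamma_{2k}(f,\nu)$ are defined by
$$
 \sum_{k\ge0}\Gamma_{2k}(f,\nu)\frac{t^{2k}}{(2k)!}
 =\left(\frac{t/2}{\sinh(t/2)}\right)^{\nu}\sum_{i=1}^\mu e^{t(\alpha_i-n/2)}.
$$
For example, $\Gamma_0=\mu$ and $\Gamma_2=\sum_i(\alpha_i-n/2)^2-\mu\nu/12$.
In 2004, Br\'elivet and Hertling proposed that their signs alternate:

\begin{conjecture}[\cite{BH}]\label{conj}
For every $f$ and every $k\ge0$, one has
\begin{align*}
 &\text{\rm(W)}\qquad(-1)^k\,\Gamma_{2k}(f,n)>0,\\
 &\text{\rm(S)}\qquad\ (-1)^k\,\Gamma_{2k}(f,\alpha_\mu-\alpha_1)\ge0.
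\end{align*}
\end{conjecture}

The strong form (S) implies the weak form (W). Br\'elivet and Hertling proved
(S) for weighted homogeneous singularities and for the singularities
$T_{pqr}$, and (W) for irreducible plane curves. The case $k=1$ of (S) is
Hertling's variance conjecture \cite{He}, which was proved for irreducible
plane curves by M.~Saito \cite{Sa-curve} and for all plane curves by
Br\'elivet \cite{Br}. A counterexample to the variance conjecture, and hence
to (S), has recently appeared \cite{Var1}; see also \cite{Var2}. We know of no
earlier counterexample to (W), and of no proof of either form for all plane
curves.

Our results decide both forms for every $n\ge2$.

\begin{theorem}\label{th:curve}
If $n=2$, then {\rm(S)} and {\rm(W)} hold for every $f$ and every $k$.
\end{theorem}

\begin{theorem}\label{th:counter}
Let $n\ge3$.
\begin{enumerate}
\item For each $k\ge3$, there is a germ $f$ in $n$ variables with
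 $(-1)^k\Gamma_{2k}(f,n)<0$.
\item There is a germ $f$ in $n$ variables such that, for every real $\nu$,
 one has $(-1)^k\Gamma_{2k}(f,\nu)<0$ for some $k$.
\end{enumerate}
\end{theorem}

The second statement shows that the conjecture cannot be repaired by
increasing $\nu$. For $n=3$, it is realized by $G-g^2$, where $g$ and $G$ are
general ternary forms of degrees $5$ and $39$.

Futaki and Ueda \cite{FU} compute the
categories attached to a singularity by following them under the addition of
a polynomial of type $D$, using the fact that this polynomial is quadratic in
one variable, and so arrive at tensor products over disconnected sums.
For Theorem \ref{th:counter}, we take a polynomial which resembles their
$x^{m-1}y+y^2$, with a ternary form in place of $x^{m-1}$, and add it to
a form in the same three variables. For Theorem \ref{th:curve}, we write the
spectrum of a curve as a sum of increments, each of which is a twisted version
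of the change in the spectrum of $z^m+u^b$ as $m$ grows. Decompositions of this
kind are well known \cite{SSS,Sa-St,Br}. The new step is to untwist the
increments by Euclid's algorithm, after which their positivity follows from a
trigonometric identity.

Section \ref{sc:notation} fixes the notation. The spectrum of $y^2+2yg+G$ is
computed in Section \ref{sc:formula} and used in Section \ref{sc:counter} to
prove Theorem \ref{th:counter}. Section \ref{sc:curve} decomposes the spectrum
of a plane curve, and Section \ref{sc:positive} proves Theorem
\ref{th:curve}. In Section \ref{sc:sums}, we return to disconnected sums.

\section{The characteristic function}\label{sc:notation}

We write $q^c=\exp(2\sqrt{-1}\,c\,\theta)$ for real $c$. Infinite series in
$q$ are understood for $\operatorname{Im}\theta>0$. Put
$$
 \Sp_f=\sum_iq^{\alpha_i},\qquad
 S_f(\theta)=q^{-n/2}\Sp_f=\sum_i\cos\big((2\alpha_i-n)\theta\big),\qquad
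 \psi=\frac{\theta}{\sin\theta}.
$$
The substitution $t=2\sqrt{-1}\,\theta$ gives
\begin{equation}\label{eq:moments}
 S_f\,\psi^\nu=\sum_{k\ge0}(-1)^k\Gamma_{2k}(f,\nu)\frac{(2\theta)^{2k}}{(2k)!},
 \qquad|\theta|<\pi.
\end{equation}
For $w>0$, put
$$
 s_w=q^{-1/2}\,\frac{q^w-q}{1-q^w}
 =\frac{\sin(1-w)\theta}{\sin w\theta}=\sin\theta\cot w\theta-\cos\theta.
$$
Then $S_{x^m}=s_{1/m}$, and in particular $S_{x^2}=1$. The Thom--Sebastiani
theorem for the spectrum \cite{Va-Hodge,SS} states that
\begin{equation}\label{eq:TS}
 S_{f_1+f_2}=S_{f_1}S_{f_2}
\end{equation}
if $f_1$ and $f_2$ depend on disjoint sets of variables.

For a function $\Phi$ which is holomorphic near $\theta=0$, we write
$\Phi\succeq0$ if all its Taylor coefficients are non-negative. This property
is preserved by sums and products. The product formula for the sine gives
\begin{equation}\label{eq:logsin}
 \log\frac{c\theta}{\sin c\theta}
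 =\sum_{k\ge1}\frac{\zeta(2k)}{k\pi^{2k}}\,c^{2k}\theta^{2k}.
\end{equation}
Hence, for $\tau>0$, the coefficient of every $\theta^{2k}$ in $\psi^\tau$ is
positive. Since $\alpha_\mu-\alpha_1<n$ and $S_f(0)>0$, this explains why (S)
for all $k$ implies (W) for all $k$.

\section{The spectrum of $y^2+2yg+G$}\label{sc:formula}

Let $e\ge1$ and $D>2e$ be integers, and let $g,G\in\bC[x_1,x_2,x_3]$ be
general forms of degrees $e$ and $D$. Consider
$$
 F=y^2+2yg+G=(y+g)^2+f,\qquad f=G-g^2.
$$
The Newton boundary of $F$ has two compact facets. The function which is
linear on the cones over them and equal to $1$ on them takes the value
$$
 \phi(b,s)=
 \begin{cases}
  b+(s-be)/2e& s\le be,\\
  b+(s-be)/D& s\ge be
 \end{cases}
$$
on $y^bx^{\mathbf a}$, where $s=|\mathbf a|$. The monomials on the Newton
boundary are exactly those which occur in $F$. Their coefficients are general
up to a common scalar, so $F$ is convenient and Newton non-degenerate. It
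follows that $f$ has an isolated critical point, and $S_f=S_F$ by
\eqref{eq:TS}.

\begin{proposition}\label{pr:formula}
One has
\begin{align*}
 S_f=s_{1/2e}^{\,3}
 &+e\sin^2\theta\left(\cot^2\frac\theta D-\cot^2\frac\theta{2e}\right)\\
 &+e(e-3)\sin\theta\cos\theta\left(\cot\frac\theta D-\cot\frac\theta{2e}\right).
\end{align*}
\end{proposition}

\begin{proof}
We use Steenbrink's formula \cite[(5.7)]{St}, which computes the spectrum by
\cite{Sa-Newton,VK}; see also \cite[Section 2]{AS}. When its terms are grouped
by coordinate subspaces, it says that a convenient non-degenerate germ $F$ in
$n$ variables with Newton function $\phi$ satisfies
$$
 \Sp_F=\sum_{I\subset\{1,\dots,n\}}(-1)^{n-|I|}(1-q)^{|I|}
 \sum_{m\in\bN^I}q^{\phi(m)}.
$$
In our case this reads $\Sp_F=\sum_{b,s\ge0}\omega_b\Omega_s\,q^{\phi(b,s)}$,
where
$$
 \sum_b\omega_bY^b=\frac{1-q}{1-Y}-1,\qquad
 \sum_s\Omega_sZ^s=\left(\frac{1-q}{1-Z}-1\right)^3.
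$$
If $\phi$ is replaced everywhere by the linear function $b/2+s/2e$, then the
sum becomes $q^2s_{1/2}\,s_{1/2e}^3=q^2s_{1/2e}^3$. The two functions differ
only for $s=be+u$ with $u\ge1$, so
$$
 \Sp_F-q^2s_{1/2e}^3=\sum_{u\ge1}\big(q^{u/D}-q^{u/2e}\big)
 \sum_{b\ge0}\omega_bq^b\,\Omega_{be+u}.
$$
For $s\ge1$, one has
$$
 \Omega_s=\tfrac12(1-q)^3(s+1)(s+2)-3(1-q)^2(s+1)+3(1-q).
$$
Since $\omega_0=-q$ and $\omega_b=1-q$ for $b\ge1$, one also has
$$
 \sum_b\omega_bq^b=0,\qquad
 \sum_bb\,\omega_bq^b=\frac q{1-q},\qquad
 \sum_bb^2\omega_bq^b=\frac{q(1+q)}{(1-q)^2}.
$$
Expanding $\Omega_{be+u}$ in powers of $b$, we obtain
$$
 \sum_b\omega_bq^b\,\Omega_{be+u}=e\,q(1-q)^2u+\tfrac12e(e-3)\,q(1-q^2).
$$
It remains to substitute
$$
 \sum_{u\ge1}u\,q^{u/m}=-\tfrac14\Big(1+\cot^2\frac\theta m\Big),\qquad
 \sum_{u\ge1}q^{u/m}=-\tfrac12+\tfrac{\sqrt{-1}}2\cot\frac\theta m
$$
for $m=D$ and $m=2e$, together with $(1-q)^2=-4q\sin^2\theta$ and
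$1-q^2=-2\sqrt{-1}\,q\sin2\theta$.
\end{proof}

As a check, for $e=1$ the formula reduces to $s_{1/D}^2$. This is the expected
answer, since $f$ is then the sum of a square and an ordinary $D$-fold point
of a plane curve.

\section{The Bernoulli moments of $G-g^2$}\label{sc:counter}

The last term in Proposition \ref{pr:formula} is negative near $\theta=\pi$
when $e>3$. Both parts of Theorem \ref{th:counter} come from this.

\begin{proof}[Proof of Theorem \ref{th:counter}.1]
Let $e$ be even, take $D=5e/2$, and put
$$
 f_e=G-g^2+x_4^e+\dots+x_n^e.
$$
As $m\to\infty$, both $m^{-1}\theta\cot(\theta/m)$ and $m^{-1}s_{1/m}\psi$
tend to $1$, uniformly on compact subsets of $|\theta|<\pi$. Proposition
\ref{pr:formula} and \eqref{eq:TS} therefore give
$$
 \lim_{e\to\infty}e^{-n}S_{f_e}\psi^n
 =8+\tfrac94\,\psi+\tfrac12\,\psi\,\theta\cot\theta
$$
in the same sense. Write $\psi=\sum_ka_k\theta^{2k}$, so that $a_k>0$. Since
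$\psi\,\theta\cot\theta=\psi-\theta\psi'$, the coefficient of $\theta^{2k}$ in
the limit is
$$
 \left(\frac94+\frac{1-2k}2\right)a_k=\left(\frac{11}4-k\right)a_k,
 \qquad k\ge1.
$$
This is negative for $k\ge3$. By \eqref{eq:moments}, one has
$(-1)^k\Gamma_{2k}(f_e,n)<0$ for all sufficiently large even $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:counter}.2]
Adding squares of new variables does not change $S_f$, so it suffices to treat
$n=3$. Take $e=5$ and $D=39$, and put
$$
 \eta=\pi/40,\qquad\theta_0=\pi-\eta=39\eta,\qquad c=\cos\eta,\qquad
 \kappa=\sin\eta\,\cot(\theta_0/10).
$$
Then $\cos\theta_0=-c$, $\sin\theta_0\cot(\theta_0/39)=c$, and
$s_{1/10}(\theta_0)=\kappa+c$. Proposition \ref{pr:formula} gives
$$
 S_f(\theta_0)=(c+\kappa)^3+5(c^2-\kappa^2)-10c(c-\kappa)
 =(c+\kappa)^3-5(c-\kappa)^2.
$$
One has $\tan\eta<0.08$ and $\cot(\theta_0/10)<400/(39\pi)<3.3$, so that
$0<\kappa/c<0.27$. Hence
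$$
 S_f(\theta_0)/c^2<1.27^3-5\cdot0.73^2<0.
$$
For every real $\nu$, the series \eqref{eq:moments} converges at $\theta_0$ to
the negative number $S_f(\theta_0)\psi(\theta_0)^\nu$. Thus one of its
coefficients is negative.
\end{proof}

\section{The spectrum of a plane curve}\label{sc:curve}

From now on $n=2$. If $\mu=1$, then $S_f=1$ and Theorem \ref{th:curve} is
clear, so we assume $\mu>1$.

For integers $a\ge0$ and $b\ge1$ and a real number $w>0$, define
$$
 \Delta_{a,b}(w)=q^{-1}\frac{1-q}{1-q^w}\sum_{j=1}^{b-1}q^{j/b+w\gamma_j},
 \qquad\gamma_j=\left\lfloor\frac{aj}b\right\rfloor+1-\frac{aj}b\in(0,1].
$$
This function is holomorphic near $\theta=0$, depends on $a$ only modulo $b$,
and vanishes for $b=1$. We also set $\Delta_{b,0}=0$. Let
$$
 K_{a,b}=\{(i,j)\in\bZ^2\mid j\ge0,\ bi>aj\}.
$$

\begin{lemma}\label{lm:Delta}
The following hold.
\begin{enumerate}
\item If $\lambda$ is the linear form with $\lambda(a,b)=1$ and
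 $\lambda(1,0)=w$, then
 $$
  q\,\Delta_{a,b}(w)=(1-q)^2\sum_{m\in K_{a,b}}q^{\lambda(m)}
  -(1-q)\sum_{i\ge1}q^{wi}.
 $$
\item Any difference $\Delta_{a,b}(w_1)-\Delta_{a,b}(w_2)$ is even in $\theta$.
\item On the segment $aw+bw'=1$, $w,w'>0$, the function
 $$
  s_ws_{w'}-\Delta_{a,b}(w)-\Delta_{b,a}(w')
 $$
 does not depend on the point $(w,w')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $K_{a,b}$ is the disjoint union of the translates of its rows
$0\le j<b$ by the non-negative multiples of $(a,b)$, and
$\lambda(i,j)=j/b+w(i-aj/b)$. This proves 1, since the row $j=0$ cancels
against the last sum.

Replacing $q$ by $q^{-1}$ replaces the exponent $j/b+w\gamma_j$ in the
definition by $(b-j)/b+w(1-\gamma_j)$. One has $\gamma_{b-j}=1-\gamma_j$ unless
$\gamma_j=1$. In the latter case, the discrepancy is
$q^{-1}(1-q)q^{(b-j)/b}$, which does not depend on $w$. This proves 2.

For 3, start from
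\begin{equation}\label{eq:quadrant}
 q\,s_ws_{w'}=(1-q)^2\sum_{i,j\ge0}q^{wi+w'j}
 -(1-q)\sum_{i\ge0}q^{wi}-(1-q)\sum_{j\ge0}q^{w'j}+1.
\end{equation}
Cut the quadrant along the ray through $(a,b)$, and apply 1 on each side. The
exponents on the ray itself are constant along the segment. If $a=0$, there is
only one side, and $w'$ is constant.
\end{proof}

We resolve $f$ by successive toric modifications. A {\em chart} is a point of
an iterated blow-up of $(\bC^2,0)$, with local coordinates $(z,u)$ in which
the pull-back of $f$ is $z^Nh$ and the pull-back of the volume form is a unit
times $z^{A-1}dz\wedge du$. Here $h$ is divisible by neither $z$ nor $u$. The
{\em initial} chart is the origin, with $N=0$ and $A=1$. In any other chart,
$z=0$ is the exceptional curve through the point.

Given a chart, blow up torus-fixed points until the fan refines the normal fan
of the Newton polygon of $z^Nh$. The strict transform of $h=0$ then avoids the
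torus-fixed points, and meets only those new exceptional curves which
correspond to compact edges. The intersection multiplicities are the
multiplicities of the non-zero roots of the edge polynomials. At each
intersection point of multiplicity at least two, we choose a new chart. The
total transform does not have normal crossings at such a point, so the point is
one of the finitely many centers of the minimal embedded resolution. Hence the
process stops, and produces an embedded resolution $\pi:Y\to(\bC^2,0)$.

\begin{lemma}\label{lm:adapted}
The initial coordinates can be chosen so that, in every other chart, each
vertex $(a,b)$ of the Newton polygon of $z^Nh$ satisfies $a\ge Ab$.
\end{lemma}

\begin{proof}
It suffices to check the top vertex, since $a$ increases and $b$ decreases
along the polygon.

Consider an edge in any chart, with primitive normal vector $(p,p')$ and upper
end $(a,b)$. The corresponding exceptional curve has the invariants
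$$
 N'=pa+p'b,\qquad A'=pA+p'.
$$
A chart on this curve has top vertex $(N',b')$, where $b'$ is the multiplicity
of a root, so that $b'\le b/p$. If $a\ge Ab$, then
$$
 A'b'\le Ab+p'b/p\le a+p'b\le N'.
$$
Thus the inequality passes from a chart to its successors. The same
computation covers the edges of the initial chart which lie on or below the
diagonal and, after exchanging $z$ and $u$, those which lie on or above it.

There remains an edge of the initial chart which contains a point $(d,d)$ in
its interior. Here we use Varchenko's construction of adapted coordinates
\cite{Va-Newton}. One has $N'/A'=d\ge1$ and $N'\ge p'b\ge pp'b'$. Hence
$b'>d$ is possible only if $p=1$ or $p'=1$. Say $p=1$, and let the offending
factor of the edge polynomial be $(u-cz^{p'})^{b'}$. Replace $u$ by
$u-cz^{p'}+z^M$, where $M>p'$ is chosen so that the new coordinate does not
divide $f$. The new Newton polygon meets the line $i+p'j=N'$ only at heights
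at least $b'>d$, so $d$ increases strictly.

Since $b'\ge2$, the exceptional curve in question arises by blowing up
singular points of the strict transform. It therefore occurs on the minimal
embedded resolution, and $d=N'/A'$ belongs to a finite set which does not
depend on the coordinates. Hence the replacement can be made only finitely
many times.
\end{proof}

Fix such coordinates. To each chart we attach a set of {\em corners}.

In a non-initial chart, let $v_1,\dots,v_{l+1}$ be the vertices of the Newton
polygon, from the top vertex down to the $z$-axis. Let $\lambda_s$ be the
linear form which equals $1$ at $v_s$ and $v_{s+1}$, and put
$\lambda_0(i,j)=i/N$. The numbers $w_s=\lambda_s(1,0)$ decrease strictly. The
corners are the triples
$$
 (v_s;\,w_{s-1},\,w_s),\qquad s=1,\dots,l.
$$

In the initial chart, fix an edge which meets the diagonal, and let
$\lambda_0(i,j)=\omega i+\omega'j$ be the linear form which equals $1$ on it.
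Let $v_1$ be its lower end, and define corners as above from the part of the
polygon which starts at $v_1$. Then do the same on the other side of the edge,
with $z$ and $u$ exchanged.

\begin{proposition}\label{pr:curve}
One has
$$
 S_f=s_\omega s_{\omega'}+\sum\big(\Delta_{a,b}(w_+)-\Delta_{a,b}(w_-)\big),
$$
where the sum runs over the corners $((a,b);w_-,w_+)$ of all the charts.
\end{proposition}

\begin{proof}
Let $R$ be $q$ times the right-hand side, and write $R=\sum_\sigma R_\sigma$
according to the charts, with $q\,s_\omega s_{\omega'}$ assigned to the initial
one. Let $\phi$ be the Newton function of $z^Nh$ in the chart $\sigma$, that
is, the minimum of the linear forms of the compact edges. For $0<\alpha\le1$,
put
$$
 \ell_\sigma(\alpha)=\#\{(i,j)\in\bZ^2\mid
 i>\alpha N,\ j\ge1,\ \phi(i,j)\le\alpha\}.
$$

\medskip\noindent{\em Step 1. Each $R_\sigma$ is a finite sum of positive
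powers of $q$, and the sum of its coefficients with exponents at most
$\alpha\le1$ is $\ell_\sigma(\alpha)$.}

In a non-initial chart, $\lambda_s<\lambda_{s-1}$ holds at a point of $\bN^2$
exactly when it lies in $K_{v_s}$, and $\phi=\lambda_s$ on
$K_{v_s}\setminus K_{v_{s+1}}$, where $K_{v_{l+1}}=\emptyset$. By Lemma
\ref{lm:Delta}.1, the sum over the corners telescopes to
$$
 R_\sigma=(1-q)^2\sum_{m\in K_{v_1}}\big(q^{\phi(m)}-q^{\lambda_0(m)}\big)
 -(1-q)\sum_{i\ge1}\big(q^{\phi(i,0)}-q^{\lambda_0(i,0)}\big).
$$
Each of $\phi$ and $\lambda_0$ is linear on cones spanned by lattice points at
which it equals $1$. Hence the expression is a finite sum. Modulo exponents
greater than $1$, it is the sum of $q^{\phi(m)}-q^{\lambda_0(m)}$ over the
points of $K_{v_1}$ with $j\ge1$. Since $\phi\le\lambda_0$ on $K_{v_1}$ and
$\phi\ge\lambda_0$ on the rest of $\bN^2$, the partial sum in question counts
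the points with $j\ge1$ and $\phi\le\alpha<\lambda_0$. This is
$\ell_\sigma(\alpha)$.

In the initial chart, the same telescoping applied to \eqref{eq:quadrant}
gives
$$
 R_\sigma=(1-q)^2\sum_{i,j\ge0}q^{\phi(i,j)}
 -(1-q)\sum_{i\ge0}q^{\phi(i,0)}-(1-q)\sum_{j\ge0}q^{\phi(0,j)}+1.
$$
This is again a finite sum, and it equals $\sum_{i,j\ge1}q^{\phi(i,j)}$ modulo
exponents greater than $1$.

\medskip\noindent{\em Step 2. One has
$\#\{i\mid\alpha_i\le\alpha\}=\sum_\sigma\ell_\sigma(\alpha)$ for
$0<\alpha\le1$.}

Index the exceptional curves $E_P$ of $\pi$ by the centers $P$ of the
blow-ups. Let $E_P^*$ be their total transforms, and let
$Z=\sum_PN_PE_P$ be the exceptional part of the divisor of $f$. The left-hand
side is the colength of $\pi_*\cO_Y(K_Y-\lfloor\alpha Z\rfloor)$. For
$\alpha<1$, this ideal is the multiplier ideal of $f^\alpha$, and the
assertion is the description of the spectrum in \cite{Va-Hodge,Bu}. For
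$\alpha=1$, it is the adjoint ideal, and both numbers are the
$\delta$-invariant \cite{Sa-genus}.

The Riemann--Roch theorem for a composition of point blow-ups states that
\begin{equation}\label{eq:RR}
 \operatorname{colength}\pi_*\cO_Y\Big(K_Y-\sum_P\epsilon_PE_P^*\Big)
 =\sum_P\frac{\epsilon_P(\epsilon_P-1)}2
\end{equation}
for any integers $\epsilon_P$ for which $R^1\pi_*$ of this sheaf vanishes.
Since $-Z$ is $\pi$-nef, the relative Kawamata--Viehweg vanishing theorem
\cite[Section 9.1]{La} allows us to apply this to $\lfloor\alpha Z\rfloor$.
The corresponding integers are
$$
 \epsilon_P=\lfloor\alpha N_P\rfloor-\sum_Q\lfloor\alpha N_Q\rfloor,
$$
where $Q$ runs over the exceptional curves through $P$.

Now consider only the blow-ups made in one chart $\sigma$, as a modification
of the germ of the surface at that chart. Let $\mathfrak a$ be the monomial
ideal with the same Newton polygon as $z^Nh$. It has the same order $N_P$ as
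$f$ along each of the new curves. Hence the sheaf in \eqref{eq:RR}, formed
with the same integers $\epsilon_P$ for $P$ in $\sigma$, has direct image
$$
 z^{-\lfloor\alpha N\rfloor}\cJ(\mathfrak a^\alpha).
$$
Its higher direct image is zero by local vanishing for multiplier ideals
\cite[Section 9.4]{La}. By Howald's theorem \cite{Ho}, the multiplier ideal
$\cJ(\mathfrak a^\alpha)$ is spanned by the monomials $z^{i-1}u^{j-1}$ with
$i>\alpha N$, $j\ge1$ and $\phi(i,j)>\alpha$. So the part of the sum
\eqref{eq:RR} which belongs to $\sigma$ is $\ell_\sigma(\alpha)$, and Step 2
follows.

\medskip
Steps 1 and 2 show that $R$ and $\Sp_f$ are finite sums with the same terms of
exponent at most $1$. Both are invariant under the reflection
$\alpha\mapsto2-\alpha$ of the exponents, the former by Lemma
\ref{lm:Delta}.2. Hence they are equal.
\end{proof}

\begin{lemma}\label{lm:bounds}
One has $\omega,\omega'\le1/2$ and $\alpha_1\le\omega+\omega'$. If
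$((a,b);w_-,w_+)$ is a corner, and $r\in\{0,\dots,b-1\}$ is the residue of $a$
modulo $b$, then
$$
 w\le\frac{1-rw}b\qquad\text{and}\qquad\alpha_1\le\frac{1-rw}b
$$
for all $w\in[w_+,w_-]$.
\end{lemma}

\begin{proof}
The lower end $(a,b)$ of the chosen edge in the initial chart satisfies
$a\ge b$. It is not $(1,0)$ since $f$ is singular, and it is not $(1,1)$ since
$\mu>1$. Hence $a\ge2$ and $\omega\le1/2$. The same argument applies to
$\omega'$.

Since $\alpha_1\le1$, it is the log canonical threshold of $f$. So it is at
most the log discrepancy of any valuation which takes the value $1$ on $f$.
The monomial valuation with weights $(\omega,\omega')$ gives
$\alpha_1\le\omega+\omega'$.

At a corner, one has $a\ge Ab$, by Lemma \ref{lm:adapted} or, in the initial
chart, by construction. Thus $a-Ab\ge r$, and in particular $a\ge b+r$. For
$w\in[w_+,w_-]$, the monomial valuation with the non-negative weights
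$(w,(1-aw)/b)$ takes the value $1$ on $f$. Therefore
$(b+r)w\le aw\le1$, and
$$
 \alpha_1\le Aw+\frac{1-aw}b\le\frac{1-rw}b.\qedhere
$$
\end{proof}

\section{The Bernoulli moments of a plane curve}\label{sc:positive}

By taking logarithms and using \eqref{eq:logsin}, one sees that for positive
numbers $c_i$ and $d_j$ and a real number $\tau$,
\begin{equation}\label{eq:criterion}
 \psi^\tau\prod_i\frac{\sin c_i\theta}\theta\prod_j\frac\theta{\sin d_j\theta}
 \succeq0
 \quad\text{if}\quad
 \tau+\sum_jd_j^{2k}-\sum_ic_i^{2k}\ge0\ \text{ for all }k\ge1.
\end{equation}
We will also use the inequality
\begin{equation}\label{eq:elementary}
 (1-w)^{2k}-w^{2k}=(1-2w)\sum_{i=0}^{2k-1}(1-w)^iw^{2k-1-i}\le1-2w,
 \qquad0<w\le\tfrac12,
\end{equation}
which holds because the sum is at most $((1-w)+w)^{2k-1}$. These two facts
give
\begin{equation}\label{eq:qh}
 s_w\,\psi^{1-2w}\succeq0,\qquad0<w\le\tfrac12.
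\end{equation}
This is the case of one weight in the result of \cite{BH} on weighted
homogeneous singularities. We need a version for derivatives. Put
$$
 X(w,w')=-\frac{\partial s_w}{\partial w}\,s_{w'}
 =\frac{\theta\sin\theta}{\sin^2w\theta}\,s_{w'}.
$$

\begin{lemma}\label{lm:X}
If $0<w\le w'\le1/2$, then
$$
 X(w,w')\,\psi^{2-2w'}\succeq0\qquad\text{and}\qquad
 \big(X(w,w')-X(w',w)\big)\,\psi^{2-2w'}\succeq0.
$$
\end{lemma}

\begin{proof}
The first function is the product of $(\theta/\sin w\theta)^2$ and
$s_{w'}\psi^{1-2w'}$, so \eqref{eq:qh} applies. For the second, we may assume
$w<w'$. The identity
$$
 \sin w'\theta\,\sin(1-w')\theta-\sin w\theta\,\sin(1-w)\theta
 =\sin(w'-w)\theta\,\sin(1-w-w')\theta
$$
shows that the second function equals
$$
 \psi^{1-2w'}\,
 \frac{\theta^2\,\sin(w'-w)\theta\,\sin(1-w-w')\theta}
 {\sin^2w\theta\,\sin^2w'\theta}.
$$
Since $w'-w\le w'$ and $1-w-w'\le1-w'$, one has
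\begin{multline*}
 1-2w'+2w^{2k}+2w'^{\,2k}-(w'-w)^{2k}-(1-w-w')^{2k}\\
 \ge1-2w'+w'^{\,2k}-(1-w')^{2k}\ge0
\end{multline*}
by \eqref{eq:elementary}. Now apply \eqref{eq:criterion}.
\end{proof}

Put $D_{a,b}(w)=-\partial\Delta_{a,b}(w)/\partial w$. This also depends on $a$
only modulo $b$.

\begin{proposition}\label{pr:Euclid}
Let $0\le r<b$ be integers, let $w>0$, and put $w'=(1-rw)/b$. If $w\le w'$,
then
$$
 D_{r,b}(w)\,\psi^{2-2w'}\succeq0.
$$
\end{proposition}

\begin{proof}
We use induction on $b$. For $b=1$ the function is zero. Let $b\ge2$, so that
$w'\le1/2$. Differentiating Lemma \ref{lm:Delta}.3 along the segment
$rw+bw'=1$ gives
$$
 D_{r,b}(w)=\Big(1-\frac rb\Big)X(w,w')
 +\frac rb\big(X(w,w')-X(w',w)\big)+\frac rb\,D_{b,r}(w').
$$
After multiplication by $\psi^{2-2w'}$, the first two terms are $\succeq0$ by
Lemma \ref{lm:X}. The last term is absent if $r=0$. Otherwise, write
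$b=mr+r'$ with $m\ge1$ and $0\le r'<r$. Then $D_{b,r}=D_{r',r}$, and
$$
 w''=\frac{1-r'w'}r=w+mw'\ge w'.
$$
The induction hypothesis gives $D_{r',r}(w')\,\psi^{2-2w''}\succeq0$, and we
multiply this by $\psi^{2(w''-w')}\succeq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:curve}]
Since $\alpha_\mu-\alpha_1=2-2\alpha_1$, statement (S) for all $k$ says that
$S_f\,\psi^{2-2\alpha_1}\succeq0$. We check this for each term in Proposition
\ref{pr:curve}. By Lemma \ref{lm:bounds} and \eqref{eq:qh}, one has
$$
 s_\omega s_{\omega'}\psi^{2-2\alpha_1}
 =\big(s_\omega\psi^{1-2\omega}\big)\big(s_{\omega'}\psi^{1-2\omega'}\big)\,
 \psi^{2(\omega+\omega'-\alpha_1)}\succeq0.
$$
For a corner $((a,b);w_-,w_+)$, let $r$ be the residue of $a$ modulo $b$, and
put $w'=(1-rw)/b$. Then
$$
 \big(\Delta_{a,b}(w_+)-\Delta_{a,b}(w_-)\big)\psi^{2-2\alpha_1}
 =\int_{w_+}^{w_-}\big(D_{r,b}(w)\,\psi^{2-2w'}\big)\,\psi^{2(w'-\alpha_1)}\,dw.
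$$
The integrand is holomorphic on a fixed disk about $\theta=0$ and continuous
in $w$. It is $\succeq0$ by Lemma \ref{lm:bounds} and Proposition
\ref{pr:Euclid}, and hence so is the integral. This proves (S), and (W)
follows as in Section \ref{sc:notation}.
\end{proof}

The case $k=1$ is Br\'elivet's theorem \cite{Br}, which was not used in the
proof.

\section{Disconnected sums}\label{sc:sums}

Under disconnected summation, $S_f$ is multiplicative and
$\alpha_\mu-\alpha_1$ is additive. As observed in \cite{BH}, the class of germs
which satisfy (S) for all $k$ is therefore closed under this operation.
Theorem \ref{th:curve} and the weighted homogeneous case of \cite{BH} now give
the following.

\begin{corollary}
Conjecture \ref{conj} holds for any disconnected sum of isolated
singularities, each of which is weighted homogeneous or depends on at most two
variables.
\end{corollary}

In $F=(y^2+2yg)+G$, the two summands share the variables $x_1,x_2,x_3$.
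Proposition \ref{pr:formula} shows that the resulting correction to the
product $s_{1/2e}^3$ can reverse the sign of every moment from $\Gamma_6$ on.
The bound $k\ge3$ in Theorem \ref{th:counter} is the limit of these examples:
if one lets $e\to\infty$ with $D/e\to M>2$, then the computation in Section
\ref{sc:counter} gives the coefficient $(M-2)(M+3-2k)a_k$, which is positive
for $k=1$ and $k=2$. We make no claim about these two moments in three or more
variables.

\end{document}
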